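\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\pd}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\DV}{\operatorname{Div}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\bI}{\mathbf I}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CG}{\mathcal G}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CR}{\mathcal R}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
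\newcommand{\CU}{\mathcal U}
\newcommand{\CX}{\mathcal X}
\newcommand{\fp}{\mathfrak p}

\begin{document}
\title{On periodic solutions for the one-phase problem of the\\ Navier-Stokes equations with large external forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct strong time-periodic solutions of the free boundary problem for a viscous drop with surface tension without assuming that the external force is small. The force acts in the interior of the drop, has one time derivative in $L_2$, and satisfies the necessary conditions on its mean resultant and torque. In two dimensions every such force drives a periodic motion as soon as the surface tension exceeds a fixed power of its norm. In three dimensions the same holds if the period is short in relation to the force. The mean angular momentum can be prescribed. The proof combines linear estimates with explicit dependence on the surface tension, a cancellation in the interaction of the bulk flow with capillary waves, and a topological fixed-point argument.
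\end{abstract}

\section{Introduction}\label{sec:1}

This paper deals with time-periodic motions of a drop of viscous incompressible fluid whose free surface carries surface tension. In a fixed bounded domain, periodic weak solutions of the Navier-Stokes equations exist for forces of any size, and in the plane they are strong; this goes back to Prodi \cite{Pr} and Yudovich \cite{Yu}. Much less is known when the boundary is free. Stationary drops were studied by Bemelmans \cite{Bem}, and for the initial value problem near a ball we refer to \cite{KPW,Sh} and the references there. Periodic solutions were constructed by Eiter, Kyed and Shibata \cite{EKS}, in every dimension $N\ge2$ and for forces in $L_p(L_q)$ with $2/p+N/q<1$. Their solutions are obtained by contraction near the state of rest, and so the force has to be small. We know of no later result that removes this assumption.

The closest results for large data concern other problems. Banihashemi and Nguyen \cite{BN} construct large traveling waves on a viscous layer by perturbing a hydrostatic state, so that the surface is large while the velocity is small. Nguyen and Stevenson \cite{NS} obtain large traveling waves for Darcy flow by degree theory. Disconzi and Ebin \cite{DE1,DE2} show that solutions of the free boundary Euler equations converge to solutions in a fixed domain as the surface tension tends to infinity.

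We show that, for the one-phase problem of \cite{EKS}, large surface tension can replace the smallness of the force. The admissible size of the force grows like a power of the surface tension. The drop stays close to a ball, but the flow inside it is fully nonlinear.

\subsection{One-phase problem}
Let $N\in\{2,3\}$. Let $\Omega_t\subset\R^N$ be the fluid domain, $\Gamma_t$ its boundary and $n_t$ the unit outer normal. The velocity $u$ and the pressure $\fp$ satisfy
\begin{equation}\label{eq:1}\left\{\begin{aligned}
&\pd_tu+u\cdot\nabla u-\DV(\mu\bD(u)-\fp\bI)=f,\quad \dv u=0&&\text{in }\Omega_t,\\
&(\mu\bD(u)-\fp\bI)n_t=\sigma H(\Gamma_t)n_t,\quad V_{\Gamma_t}=u\cdot n_t&&\text{on }\Gamma_t.
\end{aligned}\right.\end{equation}
Here $\bD(u)=\nabla u+\nabla u^\top$, $V_{\Gamma_t}$ is the normal velocity of $\Gamma_t$, and $H(\Gamma_t)n_t=\Delta_{\Gamma_t}x$. We look for solutions of period $T$ with the volume of a ball of radius $R$. Measuring length and time in the units $R$ and $R^2/\mu$ replaces $(\mu,R,\sigma,T,f)$ by $(1,1,\sigma R/\mu^2,T\mu/R^2,fR^3/\mu^2)$. We therefore take $\mu=R=1$ throughout.

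Let $B_\theta=\{|x|<\theta\}$, $B=B_1$ and $S=\pd B$. We give $\T=\R/T\mathbb Z$ the measure $dt/T$, so that $\int_\T$ is the mean over a period. Let $r_k$, $1\le k\le N(N-1)/2$, be the fields $x_ie_j-x_je_i$, $i<j$, normalized in $L_2(B)$. Together with the normalized constant fields they form an orthonormal basis $\{p_k\}$ of the rigid motions.

Let $f\in L_2(\T,L_2(\R^N))$ have bounded support. As in \cite{EKS} we assume
\begin{equation}\label{ass:1}
\int_\T\int_{\R^N}f\cdot p_k\,dx=0\quad\text{for all }k,
\end{equation}
which is necessary for a periodic drop that contains the support of $f$. Up to a constant, the barycenter of such a drop is the periodic function $\xi$ with mean zero and $|B|\xi''=\int_{\R^N}f\,dx$. We set $g(x,t)=f(x+\xi(t),t)$ and assume, for some $\theta\in(0,1)$, that
\begin{equation}\label{ass:2}
g\in H^1(\T,L_2(\R^N)),\qquad \operatorname{supp}g(\cdot,t)\subset\overline{B_\theta}.
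\end{equation}
If the resultant of $f$ vanishes at all times, then $\xi=0$ and $g=f$. For $\ell\in\R^{N(N-1)/2}$ we put
\[K=\|g\|_{H^1(\T,L_2)}+|\ell|,\qquad K_0=\|g\|_{L_2(\T,L_2)}+|\ell|.\]

By a \emph{periodic strong solution} we mean that $\overline{\Omega_t}$ is the image of $\overline B$ under a $C^1$ diffeomorphism $X(\cdot,t)$ with $X\in H^1(\T,H^3(B))$, that
\[u\circ X\in H^1(\T,H^1(B))\cap L_2(\T,H^2(B)),\qquad \fp\circ X\in L_2(\T,H^1(B)),\]
and that \eqref{eq:1} holds almost everywhere. Our main result in the plane is the following.

\begin{thm}\label{thm:1}
Let $N=2$, $T>0$, $\sigma_*>0$ and $0<\theta<1$. There are constants $c,C>0$, depending only on $T,\sigma_*,\theta$, with the following property. If $f$ satisfies \eqref{ass:1} and \eqref{ass:2}, and if
\begin{equation}\label{ass:3}
\sigma\ge\sigma_*,\qquad K\le c\,\sigma^{1/1280},
\end{equation}
then \eqref{eq:1} has a periodic strong solution with $|\Omega_t|=|B|$, barycenter $\xi(t)$, mean angular momentum
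\[\int_\T\int_{\Omega_t}u\cdot r_k(x-\xi(t))\,dx=\ell_k,\]
and boundary $\Gamma_t=\{\xi(t)+\rho(y,t)y\mid y\in S\}$. Moreover,
\begin{equation}\label{est:main}\begin{aligned}
&\|u\circ X\|_{H^1(\T,H^1(B))}+\|u\circ X\|_{L_2(\T,H^2(B))}\\
&\qquad+\sigma\|\rho-1\|_{L_2(\T,H^{5/2}(S))}+\sigma^{1/2}\|\rho-1\|_{H^1(\T,H^{5/2}(S))}\le CK(1+K)^{39}.
\end{aligned}\end{equation}
In particular, every force satisfying \eqref{ass:1} and \eqref{ass:2}, of any size and any period, drives a periodic motion for all sufficiently large $\sigma$.
\end{thm}

In three dimensions we need a condition relating the force to the period.

\begin{thm}\label{thm:2}
There is an absolute constant $c_*>0$ such that the assertion of Theorem \ref{thm:1} holds for $N=3$ under the additional assumption
\begin{equation}\label{ass:4}
T(1+T)^5K_0^4\le c_*.
\end{equation}
\end{thm}

Thus $g(x,t)=g_0(x,t/T)$ is admissible for a $1$-periodic profile $g_0$ of any size, if first $T$ is taken small and then $\sigma$ large. The mean of $g_0$ in time need not be small. For symmetric forces, the support condition can be dropped.

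\begin{thm}\label{thm:3}
Let $f\in C^2(\overline{B_2}\times\T)$ satisfy $f(Ox,t)=Of(x,t)$ for all diagonal orthogonal matrices $O$. Put $K=\|f\|_{C^2(\overline{B_2}\times\T)}$, $K_0=\|f\|_{L_2(\T,L_2(B))}$, $\xi=0$ and $\ell=0$. Then Theorems \ref{thm:1} and \ref{thm:2} hold without the assumptions \eqref{ass:1} and \eqref{ass:2}.
\end{thm}

\begin{remark}\label{rem:1}
(1) As $\sigma\to\infty$, a subsequence of the solutions converges to a periodic solution of the Navier-Stokes equations in $B$ with force $g$ and perfect slip; see Remark \ref{rem:2}. So the solutions are not small perturbations of a state of rest.

(2) We ask for less integrability in space than \cite{EKS}, but for one derivative in time. Small forces that are only $L_p$ in time, the dimensions $N\ge4$, and the two-phase problem of \cite{EKS} are not covered here. We do not claim uniqueness or stability, and we have not tried to optimize the exponents.

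(3) Condition \eqref{ass:4} enters only through Lemma \ref{lem:slip}, which is an a priori estimate for the three-dimensional Navier-Stokes equations in the fixed ball.
\end{remark}

\noindent{\bf Method.}
For large $\sigma$ the drop has capillary oscillations with frequencies of order $\sigma^{1/2}$ and damping of order one. They can resonate with harmonics of the period, so one cannot expect maximal regularity uniformly in $\sigma$. We prove linear estimates that lose a factor $\sigma^{1/2}$ in the highest time derivative, while the deformation of the surface is $O(\sigma^{-3/4})$ uniformly in time. All quasilinear terms are then $O(\sigma^{-1/4})$. What remains is a semilinear equation whose quadratic term is not small. In the energy estimate for the time derivative, this term does no work on the potential part of the velocity (Lemma \ref{lem:Q}). This reduces the a priori bound to one for the slip problem in the ball.

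The idea of removing the zero eigenvalue by finite-rank terms that vanish a posteriori is taken from \cite{EKS}, although our terms are different. The divergence-preserving change of unknown is that of Beale \cite{Be}. The splitting into a slow part and fast potential oscillations is familiar from the low Mach number limit \cite{LM}.

\medskip\noindent{\bf Further notation.}
Spaces without a domain are taken over $B$, and $(\cdot,\cdot)$ is the inner product of $L_2(B)$. We abbreviate $L_p(\T,E)$ and $H^1(\T,E)$ to $L_pE$ and $H^1E$. For a Hilbert space $E$ we often use
\begin{equation}\label{time}
\|z\|_{L_\infty E}^2\le C\|z\|_{L_2E}\|z\|_{H^1E}.
\end{equation}
We write $(\nabla v)_{ij}=\pd_jv_i$, $n(y)=y$ on $S$, and $\gamma v=v\cdot n|_S$. The space $H^s_*(S)$ consists of the functions in $H^s(S)$ with mean zero. Let
\[V=\{v\in H^1(B)^N\mid\dv v=0\},\qquad V_0=\{v\in V\mid\gamma v=0\},\]
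\[a(v,\varphi)=\tfrac12(\bD(v),\bD(\varphi))+\sum_k(v,p_k)(p_k,\varphi).\]
By Korn's inequality $a$ is coercive on $V$. It defines an isomorphism $\CA:V\to V'$. We regard functions in $L_2$ as elements of $V'$, and $\gamma^*\eta\in V'$ is the functional $\varphi\mapsto\int_S\eta\,\gamma\varphi$.

For $\eta\in H^{1/2}_*(S)$ let $\CN\eta=\nabla\psi$, where $\Delta\psi=0$ and $\pd_n\psi=\eta$. Then $\CN\eta\in V$ and $\|\CN\eta\|_{H^1}\le C\|\eta\|_{H^{1/2}(S)}$. Let $\PP$ be the Helmholtz projection. For $v\in V$ we have
\[v=\PP v+v^\flat,\qquad \PP v\in V_0,\qquad v^\flat=\CN\gamma v.\]
Unless stated otherwise, constants depend only on $N,T,\theta,\sigma_*$. They never depend on $\sigma$ or on the data.

\section{Linearization in a fixed domain}\label{sec:2}

\subsection{Modified equations}
We pass to the frame centered at $\xi(t)$. That is, we replace $\Omega_t$ by $\Omega_t-\xi(t)$ and $u$ by $u(\cdot+\xi(t),t)-\xi'(t)$. This turns the force in \eqref{eq:1} into $g-\xi''$. Since
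\[\int g\cdot r_k\,dx=\int f\cdot r_k\,dx-|B|\frac{d}{dt}\bigl(\xi'\cdot r_k(\xi)\bigr),\]
the function $(g,r_k)$ has mean zero in time. Let $m_k$ be its periodic primitive with mean $\ell_k$, and put
\[G=g-\xi''+\sum_km_kr_k.\]
The constant $\xi''$ is the mean of $g$ over $B$. The inequalities of Bessel and Wirtinger therefore give
\begin{equation}\label{G}
\|G\|_{H^1L_2}+\|(\xi'',m)\|_{H^1(\T)}\le CK,\qquad\|G\|_{L_2L_2}\le(1+T)K_0.
\end{equation}
We set
\[b=\int_{\Omega_t}x\,dx,\qquad d_k=\int_{\Omega_t}u\cdot r_k\,dx-m_k,\qquad
\Pi=\frac1{|B|}\int_{\Omega_t}u\,dx+\sigma b+\sum_kd_k\,r_k\Bigl(x-\frac b{|B|}\Bigr),\]
and we add $\Pi$ to the left side of the momentum equation. The weak form of the modified equation is
\begin{equation}\label{weak}
\int_{\Omega_t}\Bigl\{(\pd_tu+u\cdot\nabla u+\Pi-g+\xi'')\cdot\phi+\tfrac12\bD(u):\bD(\phi)\Bigr\}dx=\sigma\int_{\Gamma_t}H(\Gamma_t)\,\phi\cdot n_t\,dS
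\end{equation}
for all solenoidal $\phi\in H^1(\Omega_t)^N$.

\subsection{Transformation to the ball}
Fix a smooth radial function that vanishes on $\overline{B_\theta}$ and equals one near $S$. Let $\CE h$ be its product with the harmonic extension of $h$. Then $\CE:H^{s-1/2}(S)\to H^s$ is bounded for $s\ge1/2$. For $h$ in a small ball $\CU\subset H^{5/2}(S)$ about $0$ we put
\[\Phi(y)=(1+N\CE h(y))^{1/N}y,\qquad\rho=(1+Nh)^{1/N},\qquad J=\det\nabla\Phi,\qquad\bA=J^{-1}\nabla\Phi.\]
The map $\Phi\in H^3$ is $C^1$-close to the identity, and it equals the identity on $B_\theta$. It is a diffeomorphism of $B$ onto the domain bounded by $\{\rho(y)y\mid y\in S\}$, whose volume is $|B|+\int_Sh$. We seek $\Omega_t$ in this form, with $h(t)\in\CU\cap H_*^{5/2}(S)$, and we write
\[u\circ\Phi=\bA v,\qquad\phi\circ\Phi=\bA\varphi.\]
This is the Piola transform. It maps $V$ isomorphically onto the solenoidal fields in $H^1(\Omega_t)^N$, and $u\cdot n_t\,dS_x=\gamma v\,dS_y$. Also $V_{\Gamma_t}dS_x=\rho^{N-1}\pd_t\rho\,dS_y=\pd_th\,dS_y$. Hence the kinematic condition becomes the linear equation $\pd_th=\gamma v$.

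In Section \ref{sec:3} we show that \eqref{weak} and the kinematic condition are equivalent to
\begin{equation}\label{eq:fixed}
\pd_tv+\CA v+\sigma\gamma^*\CB h+Q(v,v)+\CR(v,h)=G\quad\text{in }V',\qquad\pd_th=\gamma v.
\end{equation}
Here $\CR$ is the remainder \eqref{R} below, and
\begin{gather}
\CB h=-(\Delta_S+N-1)h+y\cdot\int_Sh\,y\,dS,\notag\\
Q(v,z)=v\cdot\nabla z+z\cdot\nabla w_v-w_v\cdot\nabla z-(\dv w_v)z,\qquad w_v=\CE(\gamma v)\,y.\label{Q}
\end{gather}
On spherical harmonics of degree $l$, the operator $\CB$ is multiplication by $|B|$ if $l=1$, and by $(l-1)(l+N-1)$ if $l\ge2$. So it is positive definite on functions of mean zero.

\begin{thm}\label{thm:fixed}
Under the assumptions of Theorem \ref{thm:1} or Theorem \ref{thm:2}, problem \eqref{eq:fixed} has a periodic solution with $h(t)\in\CU\cap H_*^{5/2}(S)$ and
\[\|v\|_{H^1V}+\|v\|_{L_2H^2}+\sigma\|h\|_{L_2H^{5/2}(S)}+\sigma^{1/2}\|h\|_{H^1H^{5/2}(S)}\le CK(1+K)^{39}.\]
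The norm $\|h\|_{H^1H^{5/2}(S)}$ is at most one.
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:2}]
Let $(v,h)$ be given by Theorem \ref{thm:fixed}. Since $\bA\in H^1H^2$, we have $u\circ\Phi\in H^1H^1\cap L_2H^2$, and \eqref{weak} holds for almost every $t$. Test functions with compact support yield a pressure $\fp(\cdot,t)\in H^1(\Omega_t)$ for which the modified momentum equation holds. Integration by parts then shows that $(\bD(u)-\fp\bI)n_t-\sigma H(\Gamma_t)n_t$ is orthogonal to all boundary fields with zero flux. It is thus a constant multiple of $n_t$, and it vanishes after we add a function of $t$ to $\fp$. The equations control $\nabla\fp$ and the trace of $\fp$, and so $\fp\circ\Phi\in L_2H^1$.

We show that $\Pi=0$. For a rigid motion $p$ we have $\bD(p)=0$ and $\int_{\Gamma_t}Hn_t\cdot p=-\int_{\Gamma_t}\dv_{\Gamma_t}p=0$. By \eqref{weak} and the transport theorem,
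\[\frac d{dt}\int_{\Omega_t}u\cdot p\,dx+\int_{\Omega_t}\Pi\cdot p\,dx=\int_{\Omega_t}(g-\xi'')\cdot p\,dx.\]
Take $p$ constant. Since $b'=\int_{\Omega_t}u\,dx$ and $\int_{\Omega_t}r_k(x-b/|B|)\,dx=0$, we obtain $b''+b'+\sigma|B|b=0$. Periodicity gives $b=0$. Now take $p=r_j$. Then
\[d_j'+\sum_kd_k\int_{\Omega_t}r_k\cdot r_j\,dx=0.\]
The Gram matrix is positive definite, and so periodicity gives $d_k=0$. Hence $\Pi=0$. Returning to the original frame and setting $X=\xi+\Phi$, we obtain all the assertions.
\end{proof}

\section{Derivation and structure of the nonlinear terms}\label{sec:3}

\subsection{Spaces with one tangential derivative}
Rotations $O$ act on scalars by $\eta\mapsto\eta(O\cdot)$, on vector fields by $v\mapsto O^{-1}v(O\cdot)$, on matrix fields correspondingly, and on dual spaces by duality. Let $Z_k$ be the generators of the rotations in the coordinate planes. On components, $Z_k$ acts as $y_i\pd_j-y_j\pd_i$ plus a term of order zero with constant coefficients.

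For a Hilbert space $E$ of such objects, let $E^\sharp$ be the common domain of the $Z_k$ in $E$, with the graph norm. A bounded operator $E\to\tilde E$ that commutes with rotations is called equivariant. It maps $E^\sharp$ into $\tilde E^\sharp$ with the same bound. We have $H^{j+1}\subset(H^j)^\sharp$ and $H^s(S)^\sharp=H^{s+1}(S)$. We put
\[W=V^\sharp,\qquad W_-=(V')^\sharp.\]
In particular, $\gamma:W\to H^{3/2}(S)$ is bounded.

Let $[F_0,F_1]$ denote the functional $\varphi\mapsto(F_0,\varphi)+(F_1,\nabla\varphi)$. Let $\CD\subset V'$ be the Hilbert space of all $[F_0,F_1]$ with $F_0\in L_2$ and $F_1\in H^1$, with the quotient norm. The maps $Z_k:V\to L_2$ are bounded and $F_1\mapsto[0,F_1]$ is equivariant. Hence
\begin{equation}\label{data}
\|[F_0,F_1]\|_{W_-}\le C(\|F_0\|_{L_2}+\|F_1\|_{L_2^\sharp}),\qquad L_2\subset\CD\subset W_-.
\end{equation}
For $\eta\in H^{1/2}(S)$, the divergence theorem shows that $\gamma^*\eta$ is represented by the function $\nabla\CE\eta\in L_2$.

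Let $H^j_\theta$ be the space of functions in $H^j$ that vanish on $B_\theta$. For $j\ge2$ it is a Banach algebra.

\begin{lem}\label{lem:prod}
Let $(E_0,E_1)$ be either $(H^1,H^2)$ or $(L_2^\sharp,(H^1)^\sharp)$. Then $E_1\subset L_\infty(B\setminus B_\theta)$, and the following products are continuous:
\[H^1_\theta\cdot E_0\subset L_2,\qquad H^2_\theta\cdot E_0\subset E_0,\qquad H^1_\theta\cdot E_1\subset E_0,\qquad H^2_\theta\cdot E_1\subset E_1.\]
\end{lem}
\begin{proof}
For the first pair this follows from Sobolev's inequality, since $N\le3$. For the second pair we use polar coordinates on the shell $B\setminus B_\theta=I\times S$, where $I=[\theta,1)$. As $\dim S\le2$, on the shell we have
\begin{gather*}
H^1\subset L_\infty(I,H^{1/2}(S))\subset L_\infty(I,L_4(S)),\qquad L_2^\sharp=L_2(I,H^1(S))\subset L_2(I,L_4(S)),\\
(H^1)^\sharp\subset L_\infty(I,H^{3/2}(S))\subset L_\infty.
\end{gather*}
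The first line gives the first product. Next we use $Z_k(\alpha\beta)=(Z_k\alpha)\beta+\alpha Z_k\beta$. If $\alpha\in H^2_\theta$ and $\beta\in E_0$, the two terms lie in $H^1_\theta\cdot E_0$ and $L_\infty\cdot L_2$. If $\alpha\in H^1_\theta$ and $\beta\in E_1$, they lie in $L_2\cdot L_\infty$ and $H^1\cdot H^1$. This gives the second and third products. The fourth follows from these two and $\nabla(\alpha\beta)=\alpha\nabla\beta+\beta\nabla\alpha$.
\end{proof}

We note one consequence. Let $\bC$ be a matrix in $H^2_\theta$ or in $\bI+H^2_\theta$, and let $F_0\in L_2$, $F_1\in E_0$. Then
\begin{equation}\label{mult}
[F_0,F_1](\bC\varphi)=[\tilde F_0,\bC^\top F_1](\varphi)\quad\text{with }\tilde F_0\in L_2,\ \bC^\top F_1\in E_0,
\end{equation}
with the corresponding bounds. Indeed, $\tilde F_0$ is the sum of $\bC^\top F_0$ and of products of $\nabla\bC$ and $F_1$.

\subsection{The remainder}
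\begin{lem}\label{lem:R}
Let $v\in H^1W\cap L_2H^2$ and $h\in H^1H_*^{5/2}(S)$, with $h(t)\in\CU$ and $\pd_th=\gamma v$. Then \eqref{weak} is equivalent to the first equation of \eqref{eq:fixed}, with
\begin{equation}\label{R}
\CR(v,h)=\CM_1(h)\pd_tv+\CK_1(h)(\sigma h)+\CA_1(h)v+Q_1(h)(v,v)+\CG_1(h)(\xi'',m).
\end{equation}
The five coefficients do not depend on $\sigma$ or on the data, and they vanish at $h=0$. They are analytic maps from $\CU$ into the following spaces:
\begin{gather*}
\CM_1(h)\in\CL(W_-)\cap\CL(V,L_2),\qquad\CA_1(h)\in\CL(W,W_-)\cap\CL(V\cap H^2,\CD),\\
\CK_1(h)\in\CL(H^{5/2}(S),L_2),\qquad Q_1(h)\in\CL(W,\CL(W,L_2)),\qquad\CG_1(h)\in\CL(\R^{N(N+1)/2},L_2).
\end{gather*}
\end{lem}
\begin{proof}
For small $\CU$, the quantities $(\nabla\Phi)^{\pm1}-\bI$, $J^{\pm1}-1$ and $\bA-\bI$ are analytic functions of $h$ with values in $H^2_\theta$, and they vanish at $h=0$. We transform the terms of \eqref{weak} one by one.

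\emph{Inertia.} By the chain rule, $\int_{\Omega_t}(\pd_tu+u\cdot\nabla u)\cdot\phi\,dx$ equals
\begin{equation}\label{inertia}
\bigl(J^{-1}\nabla\Phi^\top\nabla\Phi\,\pd_tv,\varphi\bigr)+\bigl((\pd_t\bA)v+\nabla(\bA v)(\nabla\Phi)^{-1}(\bA v-\pd_t\Phi),\nabla\Phi\,\varphi\bigr).
\end{equation}
Let $\bC=J^{-1}\nabla\Phi^\top\nabla\Phi-\bI\in H^2_\theta$. For $\psi\in H^1$ let $\PP_D\psi=\psi-\nabla q$, where $\Delta q=\dv\psi$ and $q|_S=0$. The map $\PP_D:H^1\to V$ is bounded and equivariant. We define
\[\langle\CM_1(h)F,\varphi\rangle=\langle F,\PP_D(\bC\varphi)\rangle.\]
If $F$ is a function $z\in V$, this equals $(\bC z,\varphi)$. So the first term of \eqref{inertia} is $\pd_tv+\CM_1(h)\pd_tv$, and $\CM_1(h)\in\CL(V,L_2)$. If $F\in W_-$, the Riesz theorem in $H^1$ and equivariance give $F\circ\PP_D=[\zeta,\nabla\zeta]$ with $\|\zeta\|_{(H^1)^\sharp}\le C\|F\|_{W_-}$. By \eqref{mult} and \eqref{data}, $\CM_1(h)\in\CL(W_-)$, with norm at most $C\|\bC\|_{H^2}$.

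In the second term of \eqref{inertia} we substitute
\[\pd_t\Phi=(1+N\CE h)^{1/N-1}w_v,\qquad\pd_t\bA=J^{-1}\bigl(\nabla\pd_t\Phi-\operatorname{tr}((\nabla\Phi)^{-1}\nabla\pd_t\Phi)\nabla\Phi\bigr).\]
These expressions are linear in $v\in W$ and analytic in $h$, with values in $H^2_\theta$ and $H^1_\theta$, respectively. At $h=0$ the term equals $(Q(v,v),\varphi)$. The difference is given by a function $Q_1(h)(v,v)$ that vanishes on $B_\theta$. On the shell it belongs to $L_2$, because there $v$ and $\pd_t\Phi$ are bounded, while $\pd_t\bA$ and $\nabla(\bA v)$ are in $L_2$.

\emph{Viscosity.} With $\mathbf N=\nabla(\bA v)(\nabla\Phi)^{-1}$, the viscous term is
\[\bigl[0,\ J(\mathbf N+\mathbf N^\top)(\nabla\Phi)^{-\top}\bigr](\bA\varphi).\]
By Lemma \ref{lem:prod} and \eqref{mult}, for either pair $(E_0,E_1)$ and $v\in V\cap E_1$ it has the form $[F_0,F_1](\varphi)$. Here $(F_0,F_1)\in L_2\times E_0$ is linear and bounded in $v$, and analytic in $h$. At $h=0$ the term is $\frac12(\bD(v),\bD(\varphi))$. We include the difference in $\CA_1(h)v$.

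\emph{Surface tension and $\sigma b$.} We have $\int_{\Omega_t}\phi\,dx=\int_S\rho y\,\gamma\varphi\,dS$ and $\int_S\gamma\varphi=0$. So these two terms together, placed on the left side, equal $\sigma\gamma^*\CK(h)$, where
\[\CK(h)=-\frac1\rho\dv_S\frac{\nabla_S\rho}{\sqrt{\rho^2+|\nabla_S\rho|^2}}+\frac{N-1}{\sqrt{\rho^2+|\nabla_S\rho|^2}}-(N-1)+\frac{\rho y}{N+1}\cdot\int_S\rho^{N+1}y\,dS.\]
Since $H^{3/2}(S)$ is an algebra that multiplies $H^{1/2}(S)$ into itself, $\CK:\CU\to H^{1/2}(S)$ is analytic. Moreover $\CK(0)=0$ and $\CK'(0)=\CB$. We set $\CK_1(h)=\gamma^*\int_0^1(\CK'(sh)-\CB)\,ds$.

\emph{The other terms.} Since $\Phi$ is the identity on the support of $g$, we have $\int_{\Omega_t}g\cdot\phi\,dx=(g,\varphi)$. The contribution of $\Pi-\sigma b+\xi''$ is the function $\nabla\Phi^\top\,(\Pi-\sigma b+\xi'')\circ\Phi\in L_2$. It is linear in $(v,\xi'',m)$ and analytic in $h$, because $\int_{\Omega_t}u\cdot p\,dx=(\nabla\Phi\,v,p\circ\Phi)$. At $h=0$ it equals
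\[\sum_k(v,p_k)p_k-\sum_km_kr_k+\xi''.\]
The difference gives the rest of $\CA_1(h)v$ and the term $\CG_1(h)(\xi'',m)$.
\end{proof}

We shrink $\CU$ so that the five coefficients and their first two derivatives are bounded on $\CU$.

\subsection{The quadratic term}
The last assertion of the next lemma is the cancellation on which the a priori estimate rests. Its right side contains $\PP z$ and not the whole of $z$.

\begin{lem}\label{lem:Q}
For $v,z\in V$ and $U\in V_0$ we have $Q(U,z)=U\cdot\nabla z$ and
\begin{gather}
\|Q(v,z)\|_{L_{3/2}}\le C\|v\|_{H^1}\|z\|_{H^1},\qquad\|Q(v,z)\|_{L_2}\le C\|v\|_{H^{5/4}}\|z\|_{H^{5/4}},\label{Q1}\\
\|Q(v,z)\|_{V'}\le C\|v\|_{H^{3/4}}\|z\|_{H^{3/4}},\label{Q2}\\
|(Q(U,z)+Q(z,U),z)|\le C\|U\|_{H^1}\|\PP z\|_{L_3}\|z\|_{H^1}.\label{Q3}
\end{gather}
\end{lem}
\begin{proof}
We have $w_U=0$, and $\|w_v\|_{H^s}\le C\|v\|_{H^s}$ for $s\in\{3/4,1,5/4\}$. The estimates \eqref{Q1} follow from $H^1\subset L_6$, $H^{5/4}\subset L_{12}$ and $H^{1/4}\subset L_{12/5}$.

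Write $w=w_v$ and sum over repeated indices. Then $Q(v,z)_i=\pd_j(v_jz_i+w_iz_j-w_jz_i)$, and $w=(\gamma v)n$ on $S$. Hence
\begin{equation}\label{Qdiv}
(Q(v,z),\varphi)=\int_S\gamma v\,\gamma z\,\gamma\varphi\,dS-\int_B(v_jz_i+w_iz_j-w_jz_i)\pd_j\varphi_i\,dy.
\end{equation}
This gives \eqref{Q2}, because $H^{3/4}\subset L_4$, and because functions in $H^{3/4}$ and $H^1$ have traces in $L_{8/3}(S)$ and $L_4(S)$, respectively.

To prove \eqref{Q3}, note first that $(Q(U,z),z)=\frac12\int_B U\cdot\nabla|z|^2=0$. The matrix $\nabla z^\flat$ is symmetric, $w_iU_j-w_jU_i$ is skew, and $\gamma U=0$. So \eqref{Qdiv} gives
\[(Q(z^\flat,U),z^\flat)=-\int_Bz_j^\flat U_i\pd_jz^\flat_i\,dy=-\frac12\int_BU\cdot\nabla|z^\flat|^2\,dy=0.\]
Therefore
\[(Q(z,U),z)=(\PP z\cdot\nabla U,z)+(Q(z^\flat,U),\PP z).\]
H\"older's inequality and the first estimate in \eqref{Q1} complete the proof.
\end{proof}

\section{On periodic solutions of the linear problem}\label{sec:4}

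In this section we consider
\begin{equation}\label{lin}
\pd_tv+\CA v+\sigma\gamma^*\CB h=F\quad\text{in }V',\qquad\pd_th=\gamma v,\qquad\int_Sh=0,
\end{equation}
for $F$ in the Hilbert space
\[Y=H^1(\T,W_-)\cap L_2(\T,\CD).\]
By \eqref{data}, $H^1L_2\subset Y$.

\begin{thm}\label{thm:lin}
Let $\sigma\ge\sigma_*$. For each $F\in Y$, problem \eqref{lin} has a unique solution $(v,h)=\CS_\sigma F$ in $H^1V\times H^1H_*^{3/2}(S)$. With $\|F\|=\|F\|_Y$ and $C$ independent of $\sigma$, it satisfies
\begin{align}
\|v\|_{H^1W}+\|v\|_{L_2H^2}&\le C\|F\|,\label{L1}\\
\sigma\|h\|_{L_2H^{5/2}(S)}+\sigma^{3/4}\|h\|_{L_\infty H^{5/2}(S)}+\sigma^{1/2}\|h\|_{H^1H^{5/2}(S)}&\le C\|F\|,\label{L2}\\
\sigma^{-1/4}\|\pd_tv\|_{L_\infty W_-}+\sigma^{-1/2}\|\pd_tv\|_{H^1W_-}&\le C\|F\|,\label{L3}\\
\sigma^{1/2}\|v^\flat\|_{L_2H^1}+\sigma^{1/4}\|v^\flat\|_{L_\infty H^1}&\le C\|F\|.\label{L4}
\end{align}
Moreover,
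\begin{equation}\label{energy}
\int_\T a(\pd_tv,\pd_tv)=\int_\T\langle\pd_tF,\pd_tv\rangle.
\end{equation}
\end{thm}

We quote the classical $H^2$ regularity for the stationary Stokes system with prescribed stress \cite[Section IV.7]{BF} and with perfect slip \cite{SS}. In (a) the volume force is $F_0-\DV F_1\in L_2$ and the boundary stress is $F_1n\in H^{1/2}(S)$.

\begin{lem}\label{lem:stokes}
{\rm(a)} If $v\in V$ and $\CA v=[F_0,F_1]\in\CD$, then $v\in H^2$ and $\|v\|_{H^2}\le C\|\CA v\|_\CD$.

{\rm(b)} Let $\CA_0$ be the self-adjoint operator in $\PP L_2$ defined by the form $a$ on $V_0$. Its domain consists of the fields $U\in V_0\cap H^2$ for which $\bD(U)n$ is normal on $S$. For these fields,
\[\CA_0U=-\PP\Delta U+\sum_k(U,r_k)r_k,\qquad\|U\|_{H^2}\le C\|\CA_0U\|_{L_2}.\]
\end{lem}

Next we solve the resolvent problem on the whole imaginary axis. Here the spaces are complexified.

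\begin{lem}\label{lem:res}
Let $\sigma\ge\sigma_*$, $\tau\in\R$ and $F\in V'$. The problem
\begin{equation}\label{res}
i\tau v+\CA v+\sigma\gamma^*\CB h=F,\qquad i\tau h=\gamma v
\end{equation}
has a unique solution $(v,h)\in V\times H^{3/2}_*(S)$. It satisfies $a(v,v)=\operatorname{Re}\langle F,v\rangle$ and
\begin{equation}\label{resest}
\|v\|_V+\sigma^{1/2}\|h\|_{H^{3/2}(S)}+\frac{\sigma}{1+|\tau|}\|h\|_{H^{3/2}(S)}+\frac{|\tau|}{\sigma^{1/2}}\|v\|_{V'}\le C\|F\|_{V'}.
\end{equation}
The estimate also holds with $V,V',H^{3/2}(S)$ replaced by $W,W_-,H^{5/2}(S)$.
\end{lem}
\begin{proof}
\emph{Existence.} If $\tau=0$, we determine $v\in V_0$ by the Lax-Milgram lemma. We then determine $\CB h\in H^{-1/2}_*(S)$ by testing with $\CN\eta$, $\eta\in H_*^{1/2}(S)$.

If $\tau\ne0$, we consider the form
\[i\tau(v,\varphi)+a(v,\varphi)+\frac{\sigma}{i\tau}\langle\CB\gamma v,\gamma\varphi\rangle\quad\text{on }V_1=\{v\in V\mid\gamma v\in H^1(S)\}.\]
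For $\varphi=v$ its real part controls $\|v\|_V^2$, and its imaginary part then controls $\|\gamma v\|^2_{H^1(S)}$. The Lax-Milgram lemma gives $v\in V_1$, and we put $h=\gamma v/(i\tau)$. Testing with $\CN\eta$ shows that $\CB h\in H^{-1/2}(S)$, that is, $h\in H^{3/2}(S)$. Since $V_1$ is dense in $V$, \eqref{res} holds.

\emph{Estimates.} We test with $v$. The number $\langle\CB h,\gamma v\rangle=-i\tau\langle\CB h,h\rangle$ is purely imaginary. Hence $a(v,v)=\operatorname{Re}\langle F,v\rangle$ and $\|v\|_V\le C\|F\|_{V'}$.

Next we test with $\varphi=\CN\Lambda h$, where $\Lambda=(-\Delta_S)^{1/2}$. We have $\|\varphi\|_V\le C\|h\|_{H^{3/2}(S)}$ and $\|h\|^2_{H^{3/2}(S)}\le C\langle\CB h,\Lambda h\rangle$. Therefore
\[\sigma\|h\|_{H^{3/2}(S)}^2\le C\|F\|_{V'}\|h\|_{H^{3/2}(S)}+C|\tau||(v,\varphi)|.\]
We estimate the last term in two ways. Directly, it is at most $C|\tau|\|F\|_{V'}\|h\|_{H^{3/2}(S)}$, which bounds the third term of \eqref{resest}. On the other hand, $i\tau\varphi=\CN\Lambda\gamma v$, and $\CN:H_*^{-1/2}(S)\to L_2$ is bounded. So $|\tau||(v,\varphi)|\le C\|v\|_V^2\le C\|F\|_{V'}^2$, which bounds the second term of \eqref{resest}. The first equation of \eqref{res} now gives
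\[|\tau|\|v\|_{V'}\le C\|F\|_{V'}+C\sigma\|h\|_{H^{3/2}(S)}\le C\sigma^{1/2}\|F\|_{V'}.\]
This proves \eqref{resest}, and hence uniqueness. The last assertion follows because the solution operator is equivariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
We apply Lemma \ref{lem:res} to the Fourier coefficients of $F$, with $\tau\in(2\pi/T)\mathbb Z$. Plancherel's theorem gives existence, uniqueness, \eqref{energy} and
\[\|v\|_{H^1W}+\sigma\|h\|_{L_2H^{5/2}(S)}+\sigma^{1/2}\|h\|_{H^1H^{5/2}(S)}+\sigma^{-1/2}\|\pd_t^2v\|_{L_2W_-}\le C\|F\|_{H^1W_-}.\]
In $\CA v=F-\pd_tv-\sigma\gamma^*\CB h$, the last two terms are thus bounded in $L_2L_2$ by $C\|F\|$. Lemma \ref{lem:stokes}(a) completes the proof of \eqref{L1}. The $L_2$ bound in \eqref{L4} follows from $v^\flat=\CN\pd_th$. All the $L_\infty$ bounds follow from \eqref{time}; for \eqref{L4} we also use $\|v^\flat\|_{H^1H^1}\le C\|v\|_{H^1V}$.
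\end{proof}

\section{Proofs of the main theorems}\label{sec:5}

In this section we prove Theorems \ref{thm:fixed} and \ref{thm:3}. For $F\in Y$ and $(v,h)=\CS_\sigma F$ we write $\CR(F)=\CR(v,h)$ and
\[\CT(F)=G-Q(v,v)-\CR(F).\]
A fixed point of $\CT$ gives a solution of \eqref{eq:fixed}. Let $Y_M$ be the closed ball of radius $M$ in $Y$. By \eqref{L2}, there is $\delta_0>0$ such that $h(t)\in\CU$ and $\|h\|_{H^1H^{5/2}(S)}\le1$ whenever $F\in Y_M$ and $\sigma^{-1/2}M\le\delta_0$.

\subsection{Estimates of the nonlinear terms}
\begin{lem}\label{lem:non}
Let $\sigma\ge\sigma_*$ and $\sigma^{-1/2}M\le\delta_0$.

{\rm(a)} We have $\CR(0)=0$, and for $F,\tilde F\in Y_M$,
\[\|\CR(F)-\CR(\tilde F)\|_Y\le C\sigma^{-1/4}(M+M^2+K)\|F-\tilde F\|_Y.\]

{\rm(b)} The map $F\mapsto Q(v,v)$ is compact from $Y_M$ to $Y$ and has Lipschitz constant at most $CM$. Moreover,
\begin{equation}\label{Qtame}
\|Q(v,v)\|_{H^1W_-}\le C\|v\|_{H^1V}^{5/4}\|v\|_{H^1W}^{3/4}.
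\end{equation}
\end{lem}
\begin{proof}
(a) Let $\CX$ be one of the coefficients in Lemma \ref{lem:R}. We omit the spatial norms, which are those of that lemma. The chain rule gives
\begin{align}
\|(\CX(h)-\CX(\tilde h))z\|_{H^1(\T)}&\le C\bigl(\|h-\tilde h\|_{H^1(\T)}\|z\|_{L_\infty(\T)}+\|h-\tilde h\|_{L_\infty(\T)}\|z\|_{H^1(\T)}\bigr),\label{chain}\\
\|(\CX(h)-\CX(\tilde h))z\|_{L_2(\T)}&\le C\|h-\tilde h\|_{L_\infty(\T)}\|z\|_{L_2(\T)}.\label{chain0}
\end{align}
We apply these to both terms of
\[\CX(h)z-\CX(\tilde h)\tilde z=(\CX(h)-\CX(\tilde h))z+(\CX(\tilde h)-\CX(0))(z-\tilde z).\]
For the first two terms of \eqref{R}, $z$ is $\pd_tv$, with values in $W_-$, or $\sigma h$, with values in $H^{5/2}(S)$. In both cases \eqref{L2} and \eqref{L3} give
\[\|z\|_{L_\infty(\T)}\le C\sigma^{1/4}\|F\|_Y,\qquad\|z\|_{H^1(\T)}\le C\sigma^{1/2}\|F\|_Y.\]
By \eqref{chain} and \eqref{L2}, the Lipschitz constant of these terms in $H^1W_-$ and $H^1L_2$, respectively, is at most
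\[C(\sigma^{-1/2}\sigma^{1/4}+\sigma^{-3/4}\sigma^{1/2})M=2C\sigma^{-1/4}M.\]
For the last three terms of \eqref{R}, the arguments $v\in H^1W$ and $(\xi'',m)\in H^1(\T)$ are bounded by $CM$ and $CK$. Since $H^1(\T)$ is an algebra, the Lipschitz constants are at most $C\sigma^{-1/2}M$ in $H^1W_-$ for $\CA_1$, and $C\sigma^{-1/2}(M^2+K)$ in $H^1L_2$ for $Q_1$ and $\CG_1$. Finally, \eqref{chain0} and \eqref{L1} show that the terms with $\CM_1$ and $\CA_1$ have Lipschitz constant at most $C\sigma^{-3/4}M$ in $L_2\CD$.

(b) Equivariance gives $Z_kQ(v,z)=Q(Z_kv,z)+Q(v,Z_kz)$. Let $E=(H^{3/4})^\sharp$. By \eqref{Q2} and \eqref{Q1},
\begin{equation}\label{Qbil}\begin{aligned}
\|Q(v,z)\|_{H^1W_-}&\le C\bigl(\|v\|_{H^1E}\|z\|_{H^1H^{3/4}}+\|v\|_{H^1H^{3/4}}\|z\|_{H^1E}\bigr),\\
\|Q(v,z)\|_{L_2L_2}&\le C\|v\|_{L_4H^{5/4}}\|z\|_{L_4H^{5/4}}.
\end{aligned}\end{equation}
Interpolation in space, together with $\|Z_kv\|_{L_2}\le C\|v\|_V$, gives
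\begin{equation}\label{interp}
\|v\|_{H^1E}\le C\|v\|_{H^1V}^{1/4}\|v\|_{H^1W}^{3/4},\qquad\|v\|_{L_4H^{5/4}}\le C\|v\|_{L_\infty H^1}^{3/4}\|v\|_{L_2H^2}^{1/4}.
\end{equation}
This proves \eqref{Qtame} and, by \eqref{L1}, the Lipschitz bound.

For compactness, fix $\sigma$ and let $F$ range over $Y_M$. By \eqref{L1} and \eqref{L3}, $v$ and $Z_kv$ are bounded in $H^1(\T,V)\cap H^2(\T,V')$. Since $\|z\|_{L_2}^2\le\|z\|_V\|z\|_{V'}$, they are bounded in $H^{3/2}(\T,L_2)\cap H^1(\T,H^1)$. This space embeds compactly in $H^1(\T,H^{3/4})$, by Rellich's theorem for finitely many Fourier modes and interpolation for the others. Likewise $H^1H^1\cap L_2H^2$ embeds compactly in $L_2H^1$. By \eqref{time} and \eqref{interp} it therefore embeds compactly in $L_\infty H^1$ and in $L_4H^{5/4}$. The claim now follows from \eqref{Qbil}.
\end{proof}

\subsection{The slip problem in the ball}
The next lemma uses classical arguments: the boundary condition for the vorticity in the plane, as in \cite{CMR}, and Leray's local estimate \cite{Le} in space. We give the proof because we need polynomial bounds.

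\begin{lem}\label{lem:slip}
There is an absolute constant $c_0>0$ with the following property. Let $0\le\lambda\le1$, and let $U\in H^1L_2\cap L_2(\T,D(\CA_0))$ solve
\[\pd_tU+\CA_0U+\lambda\PP(U\cdot\nabla U)=\PP\tilde G,\qquad\kappa=\|\tilde G\|_{L_2L_2}.\]
If $N=3$, assume that $T(1+T)\kappa^4\le c_0$. Then
\[\|U\|_{L_\infty H^1}+\|U\|_{L_2H^2}\le C(1+\kappa)^2,\qquad\|U\cdot\nabla U\|_{L_2L_2}+\|\pd_tU\|_{L_2L_2}\le C(1+\kappa)^4.\]
\end{lem}
\begin{proof}
The second estimate follows from the first, from $\|U\cdot\nabla U\|_{L_2}\le C\|U\|_{H^1}\|U\|_{H^2}$, and from the equation. Let $j(t)=a(U,U)$. Testing with $U$ and using periodicity gives
\[\int_\T j\le C_2\kappa^2,\qquad\|U\|_{L_\infty L_2}\le C\kappa,\]
where $C_2$ is an absolute constant. In particular $j(t_0)\le C_2\kappa^2$ for some $t_0$. Testing with $\CA_0U$ gives
\begin{equation}\label{H1}
j'+\|\CA_0U\|_{L_2}^2\le\|\tilde G\|_{L_2}^2+2|(U\cdot\nabla U,\CA_0U)|.
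\end{equation}

Let $N=2$. Put $U^\perp=(-U_2,U_1)$, $\nabla^\perp=(-\pd_2,\pd_1)$ and $\omega=\pd_1U_2-\pd_2U_1$. The slip condition reads $\omega=2U\cdot n^\perp$ on $S$. Write $\omega=\omega_0+\omega_1$, where $\omega_0\in H^1_0$ and $\omega_1$ is harmonic. We have $\Delta U=\nabla^\perp\omega$, and $\nabla^\perp\omega_1$ is a gradient. Hence $\PP\Delta U=\nabla^\perp\omega_0$. Moreover $(U\cdot\nabla U,r_1)=0$ and $U\cdot\nabla U=\omega U^\perp+\frac12\nabla|U|^2$. Therefore
\[-(U\cdot\nabla U,\CA_0U)=\int_B\omega\,U\cdot\nabla\omega_0\,dy=\int_B\omega_1\,U\cdot\nabla\omega_0\,dy.\]
Now $\|\omega_1\|_{L_4}\le C\|\omega_1\|_{H^{1/2}}\le C\|U\|_{L_2(S)}$. Both $\|U\|_{L_2(S)}$ and $\|U\|_{L_4}$ are at most $C\|U\|_{L_2}^{1/2}\|U\|_{H^1}^{1/2}$. Thus \eqref{H1} gives
\[j'+\tfrac12\|\CA_0U\|^2_{L_2}\le\|\tilde G\|_{L_2}^2+C\|U\|_{L_2}^2\,j.\]
The mean of the right side is at most $C(\kappa^2+\kappa^4)$. Integration from $t_0$ proves the claim.

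Let $N=3$; we may assume $\kappa>0$. Here $|(U\cdot\nabla U,\CA_0U)|\le Cj^{3/4}\|\CA_0U\|_{L_2}^{3/2}$ with an absolute constant. After enlarging $C_2$, we obtain
\[j'+\tfrac12\|\CA_0U\|_{L_2}^2\le C_2(\|\tilde G\|^2_{L_2}+j^3).\]
For $t_0\le t\le t_0+T$, the continuous function $j_*(t)=\max_{[t_0,t]}j$ therefore satisfies
\[j_*\le C_2(1+T)\kappa^2+C_2^2T\kappa^2j_*^2.\]
With $c_0=1/(8C_2^3)$, this excludes the value $j_*=2C_2(1+T)\kappa^2$. Since $j_*(t_0)$ is smaller, $j\le2C_2(1+T)\kappa^2$ on $\T$. In particular $j\le C$, as $\kappa$ is bounded in terms of $T$. Averaging the differential inequality gives $\|\CA_0U\|_{L_2L_2}\le C\kappa$.
\end{proof}

We fix the constant in \eqref{ass:4} as $c_*=c_0/16$.

\subsection{The a priori estimate}
\begin{lem}\label{lem:apriori}
Let $L=1+K$, and assume \eqref{ass:4} if $N=3$. There are constants $C_1\ge1$ and $\delta_1\in(0,1]$, independent of $\sigma$, of $M$ and of the data, with the following property. Suppose that $\sigma\ge\sigma_*$ and
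\[M\ge L,\qquad\delta:=\sigma^{-1/4}M^8\le\delta_1.\]
If $F\in Y_M$ satisfies $F=\lambda\CT(F)$ for some $\lambda\in[0,1]$, then $\|F\|_Y\le C_1L^{40}$.
\end{lem}
\begin{proof}
Note that $\sigma\ge1$. We take $\delta_1\le\delta_0$, so that Lemma \ref{lem:non} applies. Together with \eqref{L4} it gives
\begin{equation}\label{small}
\|\CR(F)\|_Y+\|v^\flat\|_{L_2H^1}\le C\sigma^{-1/4}M^3=C\delta M^{-5},\qquad\|v^\flat\|_{L_\infty H^1}\le C\delta.
\end{equation}

\emph{Step 1: comparison with the slip problem.}
Let $U$ be the periodic solution of the linear equation
\[\pd_tU+\CA_0U=\lambda\PP(G-Q(v,v)).\]
By \eqref{G}, \eqref{Qbil}, \eqref{interp} and \eqref{L1}, the right side is at most $CM^2$ in $L_2L_2$. As $\CA_0$ is self-adjoint and positive, Fourier series and Lemma \ref{lem:stokes}(b) give $U\in H^1L_2$ and $\|U\|_{L_2H^2}\le CM^2$.

We test \eqref{lin} with $\varphi\in V_0$, for which the capillary term vanishes. Then $e=\PP v-U$ satisfies
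\[(\pd_te,\varphi)+a(e,\varphi)=\langle R_0,\varphi\rangle,\qquad R_0=-\lambda\CR(F)-\CA v^\flat.\]
By \eqref{small} and \eqref{L1},
\[\|R_0\|_{L_2V_0'}\le C\delta M^{-5},\qquad\|R_0\|_{H^1V_0'}\le CM.\]
The Fourier coefficients obey $\|\hat e\|_V^2+|\tau|\|\hat e\|_{L_2}^2\le C\|\hat R_0\|^2_{V_0'}$. Hence
\[\|e\|_{L_2H^1}\le C\delta M^{-5},\qquad\|e\|_{H^1H^1}\le CM,\qquad\|\pd_te\|^2_{L_2L_2}\le C\|R_0\|_{L_2V_0'}\|R_0\|_{H^1V_0'}\le C.\]
The first two bounds also hold for $v-U=e+v^\flat$, and $\|v-U\|_{L_2H^2}\le CM^2$. By \eqref{time} and \eqref{interp},
\[\|v-U\|_{L_\infty H^1}\le C\delta^{1/2}M^{-2},\qquad\|v-U\|_{L_4H^{5/4}}\le C\delta^{3/8}M^{-1}.\]
Since $\|v\|_{L_4H^{5/4}}\le CM$ and $Q(U,U)=U\cdot\nabla U$, the second estimate in \eqref{Qbil} gives
\[\|Q(v,v)-U\cdot\nabla U\|_{L_2L_2}\le C\delta^{3/8}.\]
Thus $U$ solves the equation of Lemma \ref{lem:slip} with $\|\tilde G-\lambda G\|_{L_2L_2}\le C\delta^{3/8}$. By \eqref{G},
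\[\kappa\le(1+T)K_0+C\delta^{3/8}\le CL.\]
If $N=3$, then \eqref{ass:4} and $c_*=c_0/16$ give $T(1+T)\kappa^4\le c_0$, provided $\delta_1$ is small. Lemma \ref{lem:slip} and the bounds for $e$ and $v-U$ now yield
\begin{equation}\label{step1}
\|v\|_{L_\infty H^1}\le CL^2,\qquad\|\pd_t\PP v\|_{L_2L_2}+\|Q(v,v)\|_{L_2L_2}\le CL^4.
\end{equation}
These bounds do not involve $M$.

\emph{Step 2: the time derivative.}
Let $z=\pd_tv$ and $A=\|z\|_{L_2V}$. By \eqref{energy}, \eqref{G} and \eqref{small},
\[A^2\le CLA+C\int_\T|(Q(v,z)+Q(z,v),z)|.\]
We insert $v=\PP v+v^\flat$. By \eqref{Q1} and \eqref{small}, the contribution of $v^\flat$ is at most $C\delta A^2$, and it is absorbed if $\delta_1$ is small. For the contribution of $\PP v$ we use \eqref{Q3}, the inequality $\|\PP z\|_{L_3}\le C\|\PP z\|_{L_2}^{1/2}\|z\|_{H^1}^{1/2}$, and \eqref{step1}. This gives
\[A^2\le CLA+C\|v\|_{L_\infty H^1}\|\PP z\|_{L_2L_2}^{1/2}A^{3/2}\le CLA+CL^4A^{3/2}.\]
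Hence $A\le CL^8$, and so $\|v\|_{H^1V}\le CL^8$.

\emph{Step 3: the full norm.}
By \eqref{G}, \eqref{small}, \eqref{step1}, \eqref{Qtame} and \eqref{L1},
\begin{align*}
\|F\|_Y&\le\|G\|_Y+\|\CR(F)\|_Y+C\|Q(v,v)\|_{L_2L_2}+\|Q(v,v)\|_{H^1W_-}\\
&\le CL^4+CL^{10}\|F\|_Y^{3/4}.
\end{align*}
Therefore $\|F\|_Y\le C_1L^{40}$.
\end{proof}

\subsection{Completion of the proofs}
\begin{proof}[Proof of Theorem \ref{thm:fixed}]
We have $\CT(0)=G$ and $\|G\|_Y\le C_0K$. By Lemma \ref{lem:non} there is $K_*>0$ such that, for $K\le K_*$ and every $\sigma\ge\sigma_*$, the map $\CT$ has Lipschitz constant at most $1/2$ on $Y_{2C_0K}$. It then has a fixed point with $\|F\|_Y\le2C_0K$.

Let $K>K_*$, and put $M=2C_1L^{40}$. Assumption \eqref{ass:3} says that $\sigma\ge(K/c)^{1280}$, and $L\le(1+1/K_*)K$. Since $1280=32\cdot40$, we can choose $c$ so small that $\sigma^{-1/4}M^8\le\delta_1$ and that $\CR$ has Lipschitz constant at most $1/2$ on $Y_M$. By Lemma \ref{lem:non}, $\CT$ is then the sum of a compact continuous map and a $\frac12$-contraction on $Y_M$.

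Let $\pi$ be the radial retraction of the Hilbert space $Y$ onto $Y_M$. It has Lipschitz constant one. So $\pi\circ\CT:Y_M\to Y_M$ is continuous and reduces the Kuratowski measure of noncompactness by a factor of at least two. Darbo's theorem \cite{Da} states that a map with these properties, from a closed bounded convex set into itself, has a fixed point. Call it $F$.

If $\|\CT(F)\|_Y>M$, then $\|F\|_Y=M$ and $F=\lambda\CT(F)$ with $\lambda\in(0,1)$. This contradicts Lemma \ref{lem:apriori}. Hence $F=\CT(F)$.

In both cases $\|F\|_Y\le CK(1+K)^{39}$, and Theorem \ref{thm:lin} gives the stated estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
We take $\theta=1/2$, $\xi=0$, $m=0$ and $G=f|_B$, so that \eqref{G} holds. We may assume that $\Phi(B)\subset B_2$ for $h\in\CU$. The transformed force is now $\nabla\Phi^\top f(\Phi,t)$, and so $\CR$ acquires the additional term $f-\nabla\Phi^\top f(\Phi,t)$. This term vanishes for $h=0$. Since $f\in C^2$, it is Lipschitz from $H^1H^{5/2}(S)$ to $H^1L_2$, with constant $CK$, on the functions $h$ under consideration. By \eqref{L2}, Lemma \ref{lem:non} remains true. Lemma \ref{lem:apriori} uses $G$ and $\CR$ only through \eqref{G} and Lemma \ref{lem:non}, so it remains true as well.

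The map $\CT$ commutes with the diagonal orthogonal matrices. We may therefore carry out the fixed-point argument in the closed subspace of $Y$ that they fix. For the resulting solution, the integrals of $x$, $u$ and $u\cdot r_k$ over $\Omega_t$ vanish by symmetry. Hence $\Pi=0$, and the pressure is recovered as in Section \ref{sec:2}.
\end{proof}

\begin{remark}\label{rem:2}
Fix the data and let $\sigma\to\infty$. Then $F$ stays bounded in $Y$, and so $v$ stays bounded in $H^1H^1\cap L_2H^2$. By the compactness used in Lemma \ref{lem:non}, a subsequence converges in $L_\infty H^1\cap L_4H^{5/4}$ to a field $U$. By \eqref{L2}, \eqref{L4} and Lemma \ref{lem:non}, $h$, $v^\flat$ and $\CR$ tend to zero. Thus $\gamma U=0$, and $d_k=0$ gives $(U,r_k)=m_k$. Passing to the limit in \eqref{eq:fixed}, tested with $V_0$, we find that $U$ is a periodic strong solution of
\[\pd_tU+U\cdot\nabla U-\Delta U+\nabla q=g,\quad\dv U=0\quad\text{in }B,\qquad U\cdot n=0,\quad\bD(U)n\parallel n\quad\text{on }S.\]
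In the setting of Theorem \ref{thm:3}, $g$ is to be read as $f|_B$.
\end{remark}

\end{document}
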